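\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Product formula in the $B_2$ setting]{Positive product formula for small multiplicities\\ in the $B_2$ Bessel setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"osler conjectured that the Bessel functions of Dunkl theory satisfy product formulas with positive measures. We prove this for the root system $B_2$ when one multiplicity is at least $1/2$, and also when both are at least $1/6$ and their sum is at least $1/2$. This includes every constant multiplicity $k\ge 1/4$. If one argument lies on a mirror, we prove it for all positive multiplicities. We also construct an analogue, for real multiplicities, of the joint law of the singular values of all linear combinations of two Gaussian matrices. For constant multiplicity such a law exists if and only if $k\ge 1/4$. The product formula at generic points remains open for the other small multiplicities.
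\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a pair $k=(k_1,k_2)$ of positive numbers, consider the root system $B_2$ with multiplicity $k_1$ on $\pm e_1,\pm e_2$ and $k_2$ on $\pm e_1\pm e_2$. Its closed Weyl chamber $\ch=\{x\in\R^2: x_1\ge x_2\ge0\}$ carries the measure
$$
dm_k(x)=|x_1x_2|^{2k_1}\,|x_1^2-x_2^2|^{2k_2}\,dx .
$$
Let $J_k(x,\xi)$ be the associated Bessel function, that is, the average of the Dunkl kernel over the Weyl group; see \cite{DX,R1}. R\"osler \cite{R1} conjectured, for all root systems and nonnegative multiplicities, that there are probability measures $\mu_{x,y}$ such that
\begin{equation}\label{prod}
J_k(x,\xi)\,J_k(y,\xi)=\int_{\ch}J_k(z,\xi)\,d\mu_{x,y}(z),\qquad \xi\in\C^2 .
\end{equation}
In random matrix theory, this asks whether the addition of independent invariant matrices makes sense for a continuous inverse temperature; see \cite{GM}, and \cite{Xu} for type $B$.

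Formula \eqref{prod} is known when $J_k$ is a spherical function of a Cartan motion group, see \cite[Section 7]{R1}. It also holds in the limit cases $k_1k_2=0$, which reduce to rank one. The closest earlier result is R\"osler's convolution on matrix cones \cite{R2}. For $B_2$ it gives \eqref{prod} on the half-lines $k_2\in\{1/2,1,2\}$, $k_1\ge 2k_2-1/2$. We know of no published result covering an open set of multiplicities. An integral formula for $J_k$ was derived by Demni \cite{D} from the formula of Dijksma and Koornwinder \cite{DK}. Amri and Demni \cite{AD} turned it into a Laplace type representation for $k_1+k_2>1/2$.

In this paper we prove \eqref{prod} under the assumption
\begin{equation}\label{cond}
\max(k_1,k_2)\ge \tfrac12\qquad\text{or}\qquad
\min(k_1,k_2)\ge\tfrac16\ \text{ and }\ k_1+k_2\ge\tfrac12 .
\end{equation}
We also prove it for all $k_1,k_2>0$ when $x$ or $y$ lies on a mirror; see Theorem \ref{thm:main}. Our main concern is the range where both multiplicities are less than $1/2$.

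The method starts from a model in which $2k_1+1$ and $2k_2+1$ are dimensions of Euclidean spaces. It expresses \eqref{prod} through two $3\times3$ Gram matrices with densities $(\det A)^{k_1-3/2}$ and $(\det B)^{k_2-3/2}$. For $k_i<1/2$ these are not integrable, and their analytic continuations are not positive. However, $x,y,z$ depend only on two binary quartics, and each quartic has a whole segment of Gram matrices. We integrate along these two segments first. This leads to Gegenbauer measures with index below $-1/2$, which we treat by integration by parts. A device of this kind was used by Nowak, Sj\"ogren and Szarek \cite[Section 2]{NSS} to obtain positive representations of the Jacobi-Poisson kernel. Here the two integrations are coupled, and positivity requires in addition a superadditivity property of eigenvalues and a hypergeometric inequality.

The construction gives more than \eqref{prod}. It produces a random object, which we call a $k$-pencil, that plays the role of the singular values of $sX+tY$ for all $s,t$ at once, with $X,Y$ independent Gaussian matrices. This is in the spirit of Edelman's ghost matrices \cite{Ed}. Theorem \ref{thm:sharp} says that no $k$-pencil exists when $k_1+k_2<1/2$, and that on the line $k_1+k_2=1/2$ one exists exactly when $\min(k_1,k_2)\ge1/6$.

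We stress that the conjecture for $B_2$ is not settled in full. When \eqref{cond} fails and neither argument is on a mirror, we neither prove nor disprove \eqref{prod}. Theorem \ref{thm:sharp} shows that for $k_1+k_2<1/2$ it cannot be obtained from a pencil.

Section \ref{sec:mom} contains a moment formula valid for all $k$. Section \ref{sec:prep} collects preparatory results, which are used in Section \ref{sec:ker} to prove positivity. The product formula is deduced in Section \ref{sec:main}, and Section \ref{sec:sharp} deals with the existence of pencils.

We write
$$
\kappa=k_1+k_2,\qquad c=3/2-\kappa .
$$
The word \emph{invariant} refers to the Weyl group. The letter $C$ denotes positive constants which may change from line to line.

\section{Moment formula}\label{sec:mom}

For $x\in\R^2$ put
$$
r(x)=x_1^2+x_2^2,\qquad \alpha(x)=2x_1x_2,\qquad \beta(x)=x_1^2-x_2^2,
$$
so that $\alpha^2+\beta^2=r^2$. The invariant polynomials are the polynomials in $r$ and $\alpha^2$, and these two quantities determine a point of $\ch$. Let $\pi_\nu$, $\nu>0$, be the probability measure on $[-1,1]$ with density proportional to $(1-u^2)^{\nu-1}$. With our labeling of the multiplicities, Demni's formula \cite{D} (see also \cite[Section 2]{AD}) reads
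\begin{equation}\label{demni}
J_k(x,\xi)=\iint\Psi\big(r(x)r(\xi)+u_1\alpha(x)\alpha(\xi)+u_2\beta(x)\beta(\xi)\big)\,d\pi_{k_1}(u_1)\,d\pi_{k_2}(u_2),
\end{equation}
where $\Psi(p)={}_0F_1(\kappa+1/2;p/8)$. Denote by $J^{(m)}_k(x,\xi)$ the part of degree $2m$ in $x$. It is a polynomial in $(x,\xi)$ whose coefficients are rational in $k$. As $\xi$ varies, these polynomials span the invariants of degree $2m$, because Dunkl's intertwining operator is bijective on homogeneous polynomials of each degree \cite{DX}.

Let $\gamma_k$ be the probability measure on $\ch$ proportional to $e^{-|x|^2/2}dm_k(x)$. Under $\gamma_k$ the variables $r$ and $\alpha^2/r^2$ are independent, with a gamma and a beta distribution. Hence the $\gamma_k$-moments of invariant polynomials are rational in $k$.

Let $\rho\ge0$ be a binary quadratic form and $f$ a binary quartic with $0\le f\le\rho^2$. Define $x(s,t)\in\ch$ by
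$$
r(x(s,t))=\rho(s,t),\qquad \alpha(x(s,t))^2=f(s,t).
$$
An invariant polynomial of $x(s,t)$ is then a polynomial in the coefficients of $\rho$ and $f$. We call a random pair $(\rho,f)$ of this kind a \emph{$k$-pencil} if
\begin{itemize}
\item[(P1)] its law is invariant under rotations of the $(s,t)$-plane;
\item[(P2)] $x=x(1,0)$ and $y=x(0,1)$ are independent with law $\gamma_k$;
\item[(P3)] $\mathbb E\big[J_k(x(s,t),\xi)\,\big|\,x,y\big]=J_k(sx,\xi)J_k(ty,\xi)$ for all $s,t,\xi$.
\end{itemize}
For $k=((p-2)/2,1/2)$, an example is given by the singular values of $sX+tY$, with $X,Y$ independent real Gaussian $2\times p$ matrices. We now find a candidate for the moments of a $k$-pencil.

Let $\Q$ be the space of real binary quartics, and put
$$
v(s,t)=(s^2-t^2,\,2st,\,s^2+t^2)^T,\qquad \Delta=\diag(1,1,-1).
$$
A symmetric $3\times3$ matrix $A$ defines $f_A=v^TAv\in\Q$. The map $A\mapsto f_A$ is onto, and its kernel is $\R\Delta$. A substitution from $SL_2(\R)$ acts on $v$ by a linear map preserving $\Delta$. For a positive definite quadratic form $\rho=\hat\rho\cdot v$ with determinant $D$, set
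\begin{equation}\label{M}
M=\hat\rho\hat\rho^{\,T}+N\Delta,\qquad N\in\R .
\end{equation}
Then $f_M=\rho^2$. Reducing to $\rho=\sqrt D(s^2+t^2)$, we see that $\det M=N^2(D-N)$, and that $M>0$ if and only if $0<N<D$.

We need the matrix beta integral, see \cite[Chapters 2 and 7]{Mu}. For $M>0$ of size $d$ and $p,q>(d-1)/2$, the measure
$$
(\det A)^{p-(d+1)/2}\det(M-A)^{q-(d+1)/2}\,dA,\qquad 0<A<M,
$$
has mass $\Gamma_d(p)\Gamma_d(q)\Gamma_d(p+q)^{-1}(\det M)^{p+q-(d+1)/2}$. After normalization, the mean of $(\tr TA)^m$ is
\begin{equation}\label{zonal}
\sum_{|\sigma|=m}\frac{(p)_\sigma}{(p+q)_\sigma}\,C_\sigma(TM),\qquad (p)_\sigma=\prod_{i=1}^d\Big(p-\frac{i-1}2\Big)_{\sigma_i}.
\end{equation}
Here $\Gamma_d$ is the multivariate gamma function and $C_\sigma$ are the zonal polynomials. Formula \eqref{zonal} defines a linear functional on polynomials whenever $\Re(p+q)>(d-1)/2$, though not always a positive one. We use it in two ways. In both, $M>0$ has size $3$ and $\varphi$ is a polynomial on $\Q$.
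\begin{itemize}
\item[(i)] Take $d=3$, $p=k_1+1/2$, $q=k_2+1/2$. Let $\B_k^M(\varphi)$ be the value of the functional at $A\mapsto\varphi(f_A)$.
\item[(ii)] Let $v_0=v(0,1)$. Regard the symmetric matrices $B$ with $Bv_0=0$ as forms on $\R^3/\R v_0$, with determinant $\det_2$. One such matrix is
$$
M'=M-\frac{(Mv_0)(Mv_0)^T}{f_M(0,1)}.
$$
Take $d=2$, $p=k_2+1/2$, $q=k_1$, and use $M'$ in place of $M$. Let $\widetilde\B_k^M(\varphi)$ be the value of the functional at $B\mapsto\varphi(f_M-f_B)$.
\end{itemize}
Both quantities are rational in $k$, without poles for $\Re k_1,\Re k_2>0$. In (ii), $M-B>0$ is equivalent to $M'-B>0$, and with $\det_2$ suitably normalized
\begin{equation}\label{schur}
\det(M-B)=f_M(0,1)\,{\det}_2(M'-B).
\end{equation}

Now let $\rho$ have the Wishart density proportional to $D^{2\kappa-1/2}e^{-(\tr\rho)/2}$. Let $N/D$ be independent of $\rho$, with the beta distribution of parameters $(\kappa+1/2,\kappa)$. Equivalently, $(\rho,N)$ has density proportional to
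\begin{equation}\label{rhoN}
N^c(\det M)^{\kappa-1}e^{-(\tr\rho)/2},\qquad 0<N<D,
\end{equation}
with $M$ as in \eqref{M}. For a polynomial $\Phi(\rho,f)$ define
$$
\E_k(\Phi)=\mathbb E\,\B_k^M\big(\Phi(\rho,\cdot)\big),\qquad
\widetilde\E_k(\Phi)=\mathbb E\big[\widetilde\B_k^M\big(\Phi(\rho,\cdot)\big)\,\big|\,\rho(0,1)=1\big].
$$
Under the latter conditioning $\rho=(t+\eta s)^2+Ds^2$, where $\eta$ is standard normal and $D$ is an independent $\chi^2_{4\kappa+1}$ variable. Moreover, $M'$ is then a polynomial in $\eta,D,N$. Thus $\E_k(\Phi)$ and $\widetilde\E_k(\Phi)$ are rational in $k$.

\begin{pro}\label{pro:mom}
Let $k_1,k_2>0$, $m\ge0$, $\xi\in\C^2$, $s,t\in\R$, and let $q_1,q_2$ be invariant polynomials. Put $y_0=(1,1)/\sqrt2$. Then
\begin{align}
&\E_k\big[q_1(x(1,0))\,q_2(x(0,1))\,J_k^{(m)}(x(s,t),\xi)\big]\label{mom1}\\
&\qquad=\iint q_1(x)q_2(y)\sum_{i+j=m}J_k^{(i)}(sx,\xi)J_k^{(j)}(ty,\xi)\,d\gamma_k(x)\,d\gamma_k(y),\nonumber\\
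&\widetilde\E_k\big[q_1(x(1,0))\,J_k^{(m)}(x(1,1),\xi)\big]\label{mom2}\\
&\qquad=\int q_1(x)\sum_{i+j=m}J_k^{(i)}(x,\xi)J_k^{(j)}(y_0,\xi)\,d\gamma_k(x).\nonumber
\end{align}
\end{pro}

\begin{proof}
All four expressions are rational in $k$ and polynomial in $\xi$. We may therefore assume that $\xi$ is real and that $a=2k_1+1$ and $b=2k_2+1$ are integers not less than $3$. Put $n=a+b=2\kappa+2$.

Write vectors of $\R\oplus\R^a\oplus\R^b$ as $X=(X_0,X^a,X^b)$, and let
$$
\lp XY=X_0Y_0-X^a\cdot Y^a-X^b\cdot Y^b.
$$
To $X$ in the forward light cone we attach the point $x\in\ch$ with $r(x)=X_0$, $\alpha(x)=|X^a|$, $\beta(x)=|X^b|$. The measure $\delta(\lp XX)\,dX$ is mapped to a multiple of $m_k$. If $\Xi$ is a null vector attached to $\xi$, then \eqref{demni} says that $J_k(x,\xi)$ is the mean of $\Psi(\lp X\Xi)$ over the orbit of $X$ under $G=O(a)\times O(b)$. (The function $\Psi(\lp X\Xi)$ is the modified Bessel analogue of the light cone kernel of Kobayashi and Mano \cite{KM}.)

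Let $X,Y$ be independent, each with law proportional to $e^{-X_0/2}\delta(\lp XX)\,dX$ on the forward cone. The space $\{X,Y\}^\perp$ is negative definite and has dimension $n-1$. Choose $T$ uniformly on its sphere $\lp TT=-2\lp XY$. Then
$$
X(s,t)=s^2X+stT+t^2Y
$$
lies on the forward cone for all $s,t$. Put $p=\lp X\Xi$ and $q=\lp Y\Xi$. Since $\Xi$ is null, its component in $\{X,Y\}^\perp$ has squared length $2pq/\lp XY$. Hence, given $X$ and $Y$,
$$
\lp{X(s,t)}\Xi=s^2p+t^2q+2st\sqrt{pq}\,u,
$$
where $u$ has law $\pi_\kappa$. By Gegenbauer's product formula \cite[\S11.41]{Wa}, the mean of $\Psi$ at this point is $\Psi(s^2p)\Psi(t^2q)$.

Given the attached points $x,y$, the vectors $X,Y$ are independent and uniform on their $G$-orbits, and the law of $X(s,t)$ is $G$-invariant. So the points $x(s,t)$ attached to $X(s,t)$ satisfy (P2) and (P3), with $\rho=X(s,t)_0$ and $f=|X(s,t)^a|^2$. To get \eqref{mom1}, it remains to see that the moments of $(\rho,f)$ are given by $\E_k$.

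The conditional law of $T$ is a constant times
$$
\lp XY^{(5-n)/2}\,\delta(\lp TX)\,\delta(\lp TY)\,\delta(\lp TT+2\lp XY)\,dT.
$$
Indeed, the first two delta functions give the factor $\lp XY^{-1}$ upon integration, and the third gives $\lp XY^{(n-3)/2}$. Notice that $(5-n)/2=c$. Together with $\delta(\lp XX)\delta(\lp YY)$, these delta functions make up the delta function on $\Q$ evaluated at the quartic $\lp{X(s,t)}{X(s,t)}$.

Write $X(s,t)=\sum_i v_i(s,t)E_i$, and let $A$ and $B$ be the Gram matrices of the triples $(E_i^a)$ and $(E_i^b)$. Then $f=f_A$, and the above quartic is $\rho^2-f_A-f_B$. It vanishes exactly when $A+B$ has the form \eqref{M}, and in that case $\lp XY=2N$. Lebesgue measure on triples in $\R^a$ is mapped to a multiple of $(\det A)^{(a-4)/2}dA$, and similarly for $B$. Therefore $(\rho,N,A)$ has density proportional to
$$
e^{-(\tr\rho)/2}N^c(\det A)^{k_1-3/2}\det(M-A)^{k_2-3/2},\qquad 0<A<M.
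$$
By the beta integral and \eqref{rhoN}, its moments are given by $\E_k$.

For \eqref{mom2}, insert the factor $\delta(Y^b)$ in the law of $Y$ and condition on $Y_0=1$. Then $y=y_0$, and (P3) holds as before. Now $Bv_0=0$, and $B$ is the Gram matrix of two free vectors in $\R^b$. So $(\rho,N,B)$ has density proportional to
$$
e^{-(\tr\rho)/2}N^c\det(M-B)^{k_1-3/2}({\det}_2B)^{k_2-1}
$$
on $\{\rho(0,1)=1\}$. By \eqref{schur} and the beta integral, its moments are given by $\widetilde\E_k$.
\end{proof}

\section{Preparatory results}\label{sec:prep}

A positive definite $A$ and the form $\Delta$ can be diagonalized simultaneously:
$$
\Delta=S^T\Delta S,\qquad A=S^T\diag(\lambda_1,\lambda_2,\lambda_3)\,S,\qquad \lambda_1\ge\lambda_2>0,\quad\lambda_3>0 .
$$
Adding $s\Delta$ to $A$ replaces these numbers by $\lambda_1+s$, $\lambda_2+s$, $\lambda_3-s$. Consequently
$$
h=\frac{\lambda_1-\lambda_2}2,\qquad l=\frac{\lambda_2+\lambda_3}2,\qquad H=h+2l
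$$
depend only on $f=f_A$. The positive definite matrices with a given $f$ form a segment, on which we use the coordinate $w=(\lambda_1+\lambda_2)/2\in(h,H)$. Thus
\begin{equation}\label{det}
\lambda_1(A)=w+h,\qquad \det A=(w+h)(w-h)(H-w),\qquad dA=df\,dw,
\end{equation}
with Lebesgue measure $df$ suitably normalized. Let $\Q_+$ be the cone of positive definite quartics.

\begin{lem}\label{lem:eig}
Let $A>0$ and $B\ge0$. Then $\lambda_1(A+B)\ge\lambda_1(A)$. If $B>0$, then also $\lambda_1(A+B)\ge w(A)+w(B)$.
\end{lem}

\begin{proof}
For $\lambda>0$, the form $A-\lambda\Delta$ is nonnegative on some two-dimensional subspace if and only if $\lambda\le\lambda_1(A)$. This gives the first claim. Next,
$$
2w(A)=\tr(\Delta A)+\lambda_3(A),\qquad \lambda_3(A)=\min\{u^TAu: u^T\Delta u=-1\}.
$$
Hence $w$ is superadditive. Since $\lambda_1\ge w$, the second claim follows.
\end{proof}

\begin{lem}\label{lem:int}
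Each $f\in\Q_+$ equals $f_A$ for some $A>0$. The functions $h$ and $l$ are continuous on $\Q_+$ and bounded on bounded sets. The discriminant of $f$ is a constant multiple of $(hl(h+l))^2$. For each $\delta>0$, the function $(hl)^{\delta-2}$ is integrable over bounded subsets of $\Q_+$.
\end{lem}

\begin{proof}
Write $f(s,1)=p\,|s-z_1|^2|s-z_2|^2$ with $p>0$ and $y_i=\Im z_i>0$. We claim that
\begin{equation}\label{roots}
2l=p\,y_1y_2,\qquad 8h=p\,|z_1-z_2|^2,\qquad 8(h+l)=p\,|z_1-\bar z_2|^2 .
\end{equation}
All these quantities are $SL_2(\R)$-invariant, so we may take $z_1=iy$ and $z_2=i/y$. Then $f=f_A$ with $A=\diag(0,\,p(y-1/y)^2/4,\,p)$. Adding a small positive multiple of $\Delta$ makes $A$ positive definite, and \eqref{roots} can be read off. This gives the continuity and the formula for the discriminant.

A bounded subset of $\Q_+$ is covered by finitely many rotations of a set where $p$ is comparable with the norm of $f$. On such a set $p,z_1,z_2$ are bounded, and so are $h$ and $l$. The Jacobian is a Vandermonde determinant:
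$$
df=C\,p^4y_1y_2\,|z_1-z_2|^2|z_1-\bar z_2|^2\,dp\,d^2z_1\,d^2z_2 .
$$
Therefore $(hl)^{\delta-2}df\le C\,(y_1y_2|z_1-z_2|^2)^{\delta-1}dp\,d^2z_1\,d^2z_2$, which is integrable.
\end{proof}

For $f\in\Q_+$ with $h>0$, $\psi\in C^2[h,H]$ and $\Re\nu>1/2$, define
\begin{equation}\label{Ldef}
L_f^\nu\psi=\frac1{\Gamma(\nu-1/2)}\int_h^H\psi(w)\,\big[(w+h)(w-h)(H-w)\big]^{\nu-3/2}\,dw .
\end{equation}

\begin{lem}\label{lem:L}
Put $\phi=(w+h)^{\nu-3/2}\psi$ and $P=(w-h)(H-w)$.
\begin{itemize}
\item[(a)] $L_f^\nu\psi$ extends holomorphically to $\Re\nu>0$, where
\begin{equation}\label{Lrep}
L_f^\nu\psi=\frac1{l^2}\int_h^H\bigg[\frac{\nu\,\phi\,P^{\nu-1/2}}{\Gamma(\nu+1/2)}+\frac{\phi''P^{\nu+1/2}}{4\,\Gamma(\nu+3/2)}\bigg]dw .
\end{equation}
\item[(b)] Let $0<\delta\le1$. For $f$ in a bounded set and $\nu$ in a compact subset of $\{\Re\nu\ge\delta\}$, one has $|L_f^\nu\psi|\le C\,(hl)^{\delta-2}\|\psi\|_{C^2}$.
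\item[(c)] Let $\nu>0$ and $\psi\ge0$. If $\nu\ge1/2$, or if $\phi$ is convex, then $L_f^\nu\psi\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p_\nu(u)=(1-u^2)^{\nu-3/2}/\Gamma(\nu-1/2)$. Then $p_{\nu+1}'=-2up_\nu$ and $(1-u^2)p_\nu=(\nu-1/2)p_{\nu+1}$. Adding $(1-u^2)p_\nu$ and $u^2p_\nu$ and integrating by parts twice, we get for large $\Re\nu$
$$
\int_{-1}^1\phi\,p_\nu\,du=\int_{-1}^1\Big(\nu\phi+\frac u2\,\phi_u\Big)p_{\nu+1}\,du
=\int_{-1}^1\Big(\nu\,\phi\,p_{\nu+1}+\frac14\,\phi_{uu}\,p_{\nu+2}\Big)du .
$$
With $w=h+l(1+u)$, the left-hand side times $l^{2\nu-2}$ is $L_f^\nu\psi$. This proves (a). Part (c) follows from \eqref{Ldef} if $\nu>1/2$, by continuity if $\nu=1/2$, and from \eqref{Lrep} if $\phi$ is convex.

To prove (b), let $\|\psi\|_{C^2}=1$ and $V=w+h=2h+l(1+u)$. Then $|\phi|\le CV^{\delta-3/2}$ and $|\phi_{uu}|\le Cl^2V^{\delta-7/2}$. Since $l(1+u)\le V\le2(h+l)$, the last integrand above is bounded by
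$$
C\,(h+l)\,V^{\delta-5/2}(1-u^2)^{\delta-1/2}.
$$
Moreover, $V\ge2h$ and $V\ge(h+l)(1+u)$, so that
$$
V^{\delta-5/2}\le C\,h^{\delta-2}\big((h+l)(1+u)\big)^{-1/2}.
$$
The integral in $u$ converges, and $|L_f^\nu\psi|\le Cl^{2\delta-2}h^{\delta-2}(h+l)^{1/2}\le C(hl)^{\delta-2}$.
\end{proof}

Convexity does not suffice when both multiplicities are small. For that case we need the next lemma, which is the source of the constant $1/6$.

\begin{lem}\label{lem:sixth}
Let $1/6\le\nu<1/2$ and $\tau\ge0$. Then $L_f^\nu(we^{-\tau w})\ge0$.
\end{lem}

\begin{proof}
The series $e^{-\tau w}=e^{-\tau H}\sum_j\tau^j(H-w)^j/j!$ converges in $C^2[h,H]$. So it is enough to show that $I_j=L_f^\nu\big(w(H-w)^j\big)\ge0$ for all $j\ge0$. For large $\Re\nu$, integration by parts in \eqref{Ldef} gives
\begin{equation}\label{Ij}
I_j=\frac{j+\nu-3/2}{2\,\Gamma(\nu+1/2)}\int_h^H(w^2-h^2)^{\nu-1/2}(H-w)^{j+\nu-5/2}\,dw .
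\end{equation}
If $j\ge2$, this remains valid for $\Re\nu>0$, and so $I_j>0$.

For $j=1$ we evaluate \eqref{Ij} by Euler's integral and apply Pfaff's transformation. For $j=0$ we differentiate the integral \eqref{Ldef} defining $I_1$ with respect to $H$. The results are
\begin{equation}\label{I01}
\begin{aligned}
I_1&=\frac{\Gamma(\nu+1/2)}{2\,\Gamma(2\nu)}\,(H-h)^{2\nu-1}(H+h)^{\nu-1/2}\,F\Big(\frac{H-h}{H+h}\Big),\\
\big(\nu-\tfrac12\big)I_0&=\partial_HI_1,
\end{aligned}
\end{equation}
where $F(x)={}_2F_1(1/2-\nu,\nu-1/2;2\nu;x)$. By analytic continuation they hold for $\Re\nu>0$.

For $0<\nu<1/2$, all nonconstant Taylor coefficients of $F$ are negative. Thus $F$ decreases on $[0,1]$ to the value
\begin{equation}\label{F1}
F(1)=\frac{\Gamma(2\nu)^2}{\Gamma(3\nu-1/2)\,\Gamma(\nu+1/2)},
\end{equation}
which is nonnegative when $\nu\ge1/6$. Then $I_1$ is a product of positive decreasing functions of $H$. Hence $I_1>0$ and $I_0>0$.
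\end{proof}

\section{Kernel positivity}\label{sec:ker}

Let $f,g\in\Q_+$ with $h(f),h(g)>0$. Let $A$ and $B$ run over their segments, with coordinates $w$ and $w'$. Since $\lambda_1$ is additive under shifts by $\Delta$, Lemma \ref{lem:eig} shows that
$$
\lambda_1(A+B)=w+w'+e,\qquad e=e(f,g)\ge0 .
$$
We define the kernel
$$
\K_k(f,g)=\big(L_f^{k_1}\otimes L_g^{k_2}\big)\big[(w+w'+e)^c\big].
$$
It is continuous in $(f,g)$ and holomorphic for $\Re k_1,\Re k_2>0$.

\begin{thm}\label{thm:K}
If $k$ satisfies \eqref{cond}, then $\K_k(f,g)\ge0$. Moreover, for all $k_1,k_2>0$ and each fixed matrix $B\ge0$,
\begin{equation}\label{one}
L_f^{k_1}\big[\lambda_1(A+B)^c\big]\ge0 .
\end{equation}
\end{thm}

\begin{proof}
We begin with \eqref{one}. By Lemma \ref{lem:L} (c), we may assume that $k_1<1/2$. Put $V=w+h=\lambda_1(A)$. By Lemma \ref{lem:eig}, $\lambda_1(A+B)=V+d$ with a constant $d\ge0$. The function
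$$
V^{k_1-3/2}(V+d)^c=(1+d/V)^{3/2-k_1}(V+d)^{-k_2}
$$
is a product of logarithmically convex functions of $V$, hence convex. Now Lemma \ref{lem:L} (c) gives \eqref{one}.

If $k_2\ge1/2$, then $L_g^{k_2}$ is a positive functional, and $\K_k\ge0$ follows from \eqref{one}. The case $k_1\ge1/2$ is symmetric.

It remains to consider $1/6\le k_1,k_2<1/2$ with $\kappa\ge1/2$. Then $1/2<c\le1$, so $N^{c-1}=\int e^{-\tau N}d\sigma(\tau)$ for $N>0$, with a positive measure $\sigma$ on $[0,\infty)$. Put
$$
a_j(\tau)=L_f^{k_1}(w^je^{-\tau w}),\qquad b_j(\tau)=L_g^{k_2}(w'^je^{-\tau w'}),\qquad j=0,1.
$$
Since $w+w'+e$ is bounded away from zero, we may integrate in $\tau$ last, and
$$
\K_k(f,g)=\int e^{-\tau e}\big(a_1b_0+a_0b_1+e\,a_0b_0\big)\,d\sigma(\tau).
$$
Here $a_0,b_0\ge0$ by Lemma \ref{lem:L} (c), and $a_1,b_1\ge0$ by Lemma \ref{lem:sixth}.
\end{proof}

We now relate the kernel to the functionals of Section \ref{sec:mom}. For $F\in\Q_+$, let $M$ run over the segment of $F$, and put
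$$
\Lambda_k^F(\varphi)=\int_h^H\lambda_1(M)^c(\det M)^{\kappa-1}\,\B_k^M(\varphi)\,dw .
$$
Define $\widetilde\Lambda_k^F$ in the same way from $\widetilde\B_k^M$. By \eqref{det}, the weight in this integral is
$$
(w+h)^{1/2}\big[(w-h)(H-w)\big]^{\kappa-1}.
$$
So both quantities are holomorphic for $\Re k_1,\Re k_2>0$, and they are continuous in $F$ on all of $\Q_+$, including the points with $h=0$.

If $F=\rho^2$, then $h=0$, $H=D$ and $w=\lambda_1(M)=N$. In view of \eqref{rhoN},
\begin{equation}\label{disint}
\E_k(\Phi)=\mathbb E\,\frac{\Lambda_k^{\rho^2}(\Phi(\rho,\cdot))}{\Lambda_k^{\rho^2}(1)},
\end{equation}
and the analogous formula holds for $\widetilde\E_k$.

\begin{pro}\label{pro:meas}
Let $\rho$ be positive definite. If \eqref{cond} holds, then $\Lambda_k^{\rho^2}$ is given by a positive measure on the compact set $\Q_\rho=\{f:0\le f\le\rho^2\}$. The same is true of $\widetilde\Lambda_k^{\rho^2}$ for all $k_1,k_2>0$.
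\end{pro}

\begin{proof}
On the set $f+g=\rho^2$ the singularities of $L_f$ and $L_g$ interact. We avoid this by first averaging over nearby values of $f+g$.

Let $U$ be a compact subset of $\{F\in\Q_+:h(F)>0\}$. For large real $k_1,k_2$, consider
$$
\iint\limits_{A,B>0,\ f_{A+B}\in U}\varphi(f_A)\,\lambda_1(A+B)^c\,\frac{(\det A)^{k_1-3/2}(\det B)^{k_2-3/2}}{\Gamma(k_1-1/2)\,\Gamma(k_2-1/2)}\,dA\,dB .
$$
We evaluate this once with $A+B$ fixed, and once with $f_A$ and $f_B$ fixed. The result is
\begin{equation}\label{thick}
c_k\int_U\Lambda_k^F(\varphi)\,dF=\iint\limits_{f,g\in\Q_+,\ f+g\in U}\varphi(f)\,\K_k(f,g)\,df\,dg,
\end{equation}
where
$$
c_k=\pi^{3/2}\,\frac{\Gamma(k_1+1/2)\Gamma(k_1)\Gamma(k_2+1/2)\Gamma(k_2)}{\Gamma(\kappa+1)\Gamma(\kappa+1/2)\Gamma(\kappa)} .
$$
The region of integration is bounded, and in it $\lambda_1(A+B)\ge2\min_Uh>0$. So the derivatives of $(w+w'+e)^c$ are bounded there. Lemma \ref{lem:L} (b), applied in each variable, gives
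$$
|\K_k(f,g)|\le C\,\big(h(f)l(f)h(g)l(g)\big)^{\delta-2}
$$
locally uniformly for $\Re k_1,\Re k_2\ge\delta$. By Lemma \ref{lem:int}, both sides of \eqref{thick} are holomorphic for $\Re k_1,\Re k_2>0$. Therefore \eqref{thick} holds for all positive $k_1,k_2$.

Assume \eqref{cond}, and let $\varphi>0$ on $\Q_\rho$. By compactness, $\varphi>0$ on $\{f:0\le f\le F\}$ for all $F$ in a neighborhood of $\rho^2$. For $U$ inside this neighborhood, the right-hand side of \eqref{thick} is nonnegative by Theorem \ref{thm:K}. Since $c_k>0$, the set $\{h>0\}$ is dense and $\Lambda_k^F(\varphi)$ is continuous in $F$, we get $\Lambda_k^{\rho^2}(\varphi)\ge0$. The Stone-Weierstrass and Riesz theorems now provide the measure.

For the second claim, let $B$ run over the nonnegative matrices with $Bv_0=0$. The same computation, with \eqref{schur}, gives for large $k_1,k_2$
\begin{multline*}
\tilde c_k\int_UF(0,1)^{-k_2-1/2}\,\widetilde\Lambda_k^F(\varphi)\,dF\\
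=\iint\limits_{f\in\Q_+,\ f+f_B\in U}\varphi(f)\,L_f^{k_1}\big[\lambda_1(A+B)^c\big]\,({\det}_2B)^{k_2-1}\,df\,dB,
\end{multline*}
where
$$
\tilde c_k=\sqrt\pi\,\frac{\Gamma(k_1)\Gamma(k_2)\Gamma(k_2+1/2)}{\Gamma(\kappa)\Gamma(\kappa+1/2)}.
$$
The function $({\det}_2B)^{k_2-1}$ is locally integrable for $\Re k_2>0$. Hence this identity also extends to all positive $k_1,k_2$. We conclude as before, using \eqref{one}.
\end{proof}

\section{Product formula}\label{sec:main}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $k_1,k_2>0$ and $x,y\in\ch$. Assume that either
\begin{itemize}
\item[(i)] $k$ satisfies \eqref{cond}, or
\item[(ii)] $x$ or $y$ lies on the boundary of $\ch$.
\end{itemize}
Then there is a unique compactly supported probability measure $\mu_{x,y}$ on $\ch$ satisfying \eqref{prod}. It is supported in $\big\{z:\big||x|-|y|\big|\le|z|\le|x|+|y|\big\}$. Under the assumption \eqref{cond}, a $k$-pencil exists.
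\end{thm}

\begin{proof}
Uniqueness holds because \eqref{prod} determines the integrals of all invariant polynomials.

Assume \eqref{cond}. Choose $\rho$ with the Wishart law of Section \ref{sec:mom}, and then $f$ with the conditional law $\Lambda_k^{\rho^2}/\Lambda_k^{\rho^2}(1)$ given by Proposition \ref{pro:meas}. This law depends weakly continuously on $\rho$, and the construction is rotation invariant. By \eqref{disint}, the moments of $(\rho,f)$ are given by $\E_k$.

Formula \eqref{mom1} with $m=0$ shows that $x=x(1,0)$ and $y=x(0,1)$ have the moments of $\gamma_k\otimes\gamma_k$. This measure has Gaussian tails, so it is determined by its moments, and polynomials are dense in its $L^2$ space. Thus (P2) holds. Since $\sqrt\rho$ is a norm,
\begin{equation}\label{tri}
\big||sx|-|ty|\big|\le|x(s,t)|\le|sx|+|ty| .
\end{equation}
The conditional expectation of $J_k^{(m)}(x(s,t),\xi)$ given $x,y$ therefore has polynomial growth. By \eqref{mom1} it equals $\sum_{i+j=m}J_k^{(i)}(sx,\xi)J_k^{(j)}(ty,\xi)$ almost everywhere. Summing over $m$, we get (P3). So $(\rho,f)$ is a $k$-pencil.

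For almost all $(x,y)$, the conditional law of $x(1,1)$ satisfies \eqref{prod} for every $\xi$, and by \eqref{tri} it has the stated support. Such pairs are dense in $\ch\times\ch$. Taking weak limits, we obtain $\mu_{x,y}$ for all $x,y$.

In case (ii) we may assume that $y$ is a nonzero boundary point. The orthogonal map $x\mapsto(x_1+x_2,x_1-x_2)/\sqrt2$ interchanges $\alpha$ and $\beta$. By \eqref{demni}, it therefore interchanges $k_1$ and $k_2$, as well as the two walls. Using this symmetry and a dilation, we reduce to $y=y_0$. The argument above now applies to $\widetilde\Lambda_k^{\rho^2}$, with $\rho(0,1)=1$ and with \eqref{mom2} in place of \eqref{mom1}.
\end{proof}

\section{Exact thresholds for pencils}\label{sec:sharp}

The following result shows that, as far as pencils are concerned, both constants in the second part of \eqref{cond} are best possible.

\begin{thm}\label{thm:sharp}
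Let $k_1,k_2>0$.
\begin{itemize}
\item[(a)] If $\min(k_1,k_2)\ge1/6$, then a $k$-pencil exists if and only if $\kappa\ge1/2$. No $k$-pencil exists if $\kappa<1/2$.
\item[(b)] If $\kappa=1/2$, then a $k$-pencil exists if and only if $\min(k_1,k_2)\ge1/6$.
\end{itemize}
In particular, for $k_1=k_2$ a $k$-pencil exists if and only if $k_1\ge1/4$.
\end{thm}

The proof uses a converse to Proposition \ref{pro:meas}.

\begin{lem}\label{lem:nec}
Suppose that a $k$-pencil exists. Then $\K_k(f,g)\ge0$ whenever $f,g\in\Q_+$, $h(f),h(g)>0$, and $f+g=\rho^2$ for a positive definite quadratic form $\rho$.
\end{lem}

\begin{proof}
We first show that the moments of the pencil are given by $\E_k$. By (P2), (P3) and \eqref{mom1}, the expectation agrees with $\E_k$ on polynomials in the values of $\rho$ and $f$ at the points $(1,0)$, $(0,1)$, $(1,t)$. Both functionals are rotation invariant, so the same holds for rotated triples. For $t\ne0$, the three values determine $\rho$ linearly. Thus the two functionals agree on $q(\rho)\ell(f)^m$, where $q$ is any polynomial and $\ell$ is any linear combination of evaluations at such a triple.

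These $\ell$ fill an open subset of the dual of $\Q$. Indeed, vary the three coefficients, the point $t$ and the rotation. Do so at a point where only the coefficient at $(0,1)$ vanishes. The tangent space is spanned by the evaluations at the three points and the derivatives at two of them. These five functionals are independent by Hermite interpolation. Hence the two functionals agree on all polynomials.

Polynomials are dense in $L^2$ of the Wishart law, which is determined by its moments. So \eqref{disint} gives
$$
\mathbb E[\varphi(f)\,|\,\rho]=\Lambda_k^{\rho^2}(\varphi)/\Lambda_k^{\rho^2}(1)
$$
for almost all $\rho$. By continuity, $\Lambda_k^{\rho^2}(\varphi^2)\ge0$ for every positive definite $\rho$ and every real polynomial $\varphi$.

Fix $\rho$, and let $\Theta(f)$ be the product of the discriminants of $f$ and $g=\rho^2-f$. For large real $k_1,k_2$, Fubini's theorem gives
$$
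c_k\,\Lambda_k^{\rho^2}\big(\varphi^2\Theta^{2j}\big)=\int_{f,g\in\Q_+}\varphi(f)^2\,\Theta(f)^{2j}\,\K_k(f,g)\,df .
$$
Since $w+w'+e\ge h(f)$, Lemma \ref{lem:L} (b) bounds $|\K_k(f,g)|$ by a negative power of $h(f)l(f)h(g)l(g)$, locally uniformly in $k$. By Lemma \ref{lem:int}, the integrand is bounded if $j$ is large, and then the identity extends analytically to the given $k$. Squares of polynomials approximate any nonnegative continuous function uniformly on $\Q_\rho$. Since $\K_k$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The existence statements are contained in Theorem \ref{thm:main}. For the others we apply Lemma \ref{lem:nec} to $f=f_A$ and $g=f_B$, where
$$
A=\diag(w+h,\,w-h,\,H-w),\qquad B=\diag(w'-h,\,w'+h,\,H'-w').
$$
Here $f+g=(H+H')(s^2+t^2)^2$, $h(f)=h(g)=h$ and $e=0$.

\smallskip
\noindent\textbf{Case 1:} $\kappa<1/2$. Then $1<c<3/2$ and $c<2-2k_i$ for $i=1,2$. Take $H=H'=1$, and substitute $w=h\omega$. With $\phi=(\omega+1)^{\nu-3/2}\psi(\omega)$, formula \eqref{Lrep} becomes
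\begin{multline*}
h^{2-2\nu}L_f^\nu\big[\psi(\cdot/h)\big]=\frac4{(1-h)^2}\int_1^{1/h}\bigg[\frac{\nu h\,\phi\,\big((\omega-1)(1-h\omega)\big)^{\nu-1/2}}{\Gamma(\nu+1/2)}\\
+\frac{\phi''\big((\omega-1)(1-h\omega)\big)^{\nu+1/2}}{4\,\Gamma(\nu+3/2)}\bigg]d\omega .
\end{multline*}
Suppose that $|\psi^{(i)}|\le C\omega^{c-i}$ for $i\le2$, and that $c<2-2\nu$. As $h\to0$, the integral of the first term tends to $0$, even after taking absolute values. The second term is dominated by the integrable function $C\omega^{c+2\nu-3}$. For $\omega,\omega'\ge1$ we have
$$
\big|\partial_\omega^i\partial_{\omega'}^j(\omega+\omega')^c\big|\le C\,\omega^{c-i}\omega'^{\,c-j},
$$
so this applies in both variables. We obtain $h^{5/2-\kappa}\K_k(f,g)\to Z(c)$, where
\begin{multline*}
Z(z)=\int_1^\infty\!\!\int_1^\infty\partial_\omega^2\partial_{\omega'}^2\Big[(\omega+\omega')^z(\omega+1)^{k_1-3/2}(\omega'+1)^{k_2-3/2}\Big]\\
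\times\frac{(\omega-1)^{k_1+1/2}(\omega'-1)^{k_2+1/2}}{\Gamma(k_1+3/2)\,\Gamma(k_2+3/2)}\,d\omega\,d\omega' .
\end{multline*}
This function is holomorphic for $\Re z<2-2\max(k_1,k_2)$.

For $z<0$, write $(\omega+\omega')^z=\Gamma(-z)^{-1}\int_0^\infty\tau^{-z-1}e^{-\tau(\omega+\omega')}d\tau$. The standard integral for the Macdonald function \cite[8.432.3]{GR}, integrated by parts twice and continued in $\nu$, gives
$$
\int_1^\infty\big[e^{-\tau\omega}(\omega+1)^{\nu-3/2}\big]''\,\frac{(\omega-1)^{\nu+1/2}}{\Gamma(\nu+3/2)}\,d\omega=\frac1{\sqrt\pi}\Big(\frac2\tau\Big)^{\nu-1}K_{1-\nu}(\tau).
$$
The remaining integral in $\tau$ is \cite[6.576.4]{GR}, and we find that
$$
Z(z)=\frac{\Gamma(2-\kappa-z/2)\,\Gamma(1-k_1-z/2)\,\Gamma(1-k_2-z/2)}{2^{z+3}\,\pi\,\Gamma(2-\kappa-z)}\cdot\frac{\Gamma(-z/2)}{\Gamma(-z)} .
$$
This extends analytically to $z=c$. There the first fraction is positive, while $\Gamma(-c/2)<0<\Gamma(-c)$. Hence $\K_k(f,g)<0$ for small $h$, and no $k$-pencil exists.

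\smallskip
\noindent\textbf{Case 2:} $\kappa=1/2$ and, say, $k_1<1/6$. Now $c=1$, so
$$
\K_k(f,g)=L_f^{k_1}(w)\,L_g^{k_2}(1)+L_f^{k_1}(1)\,L_g^{k_2}(w').
$$
Take $h=1$, and let $0<\nu<1/2$. The function $F$ in \eqref{I01} satisfies $F'(x)=O((1-x)^{2\nu-1})$ as $x\to1$. Thus \eqref{I01} yields
$$
L_f^\nu(w)=\bigg(\frac{3\,\Gamma(\nu+1/2)}{2\,\Gamma(2\nu)}\,F(1)+o(1)\bigg)H^{3\nu-5/2},\qquad H\to\infty .
$$
By \eqref{F1}, $F(1)<0$ when $\nu=k_1$. So we can fix $H$ with $L_f^{k_1}(w)<0$.

Now let $H'\to\infty$. Both terms in \eqref{Lrep} are positive for $\psi=1$. Keeping only the second one on $1<w'<2$, we get $L_g^{k_2}(1)\ge C^{-1}H'^{\,k_2-3/2}$. On the other hand, $L_g^{k_2}(w')=O(H'^{\,3k_2-5/2})$, which is of smaller order because $k_2<1/2$. Hence $\K_k(f,g)<0$ for large $H'$, and again no $k$-pencil exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} B. Amri, N. Demni, \emph{Laplace-type integral representations of the generalized Bessel function and of the Dunkl kernel of type $B_2$}, Mosc. Math. J. 17 (2017); arXiv:1611.05696.

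\bibitem{D} N. Demni, \emph{Product formula for Jacobi polynomials, spherical harmonics and generalized Bessel function of dihedral type}, Integral Transforms Spec. Funct. 21 (2010); arXiv:0905.2265.

\bibitem{DK} A. Dijksma, T.H. Koornwinder, \emph{Spherical harmonics and the product of two Jacobi polynomials}, Indag. Math. 33 (1971), 191--196.

\bibitem{DX} C.F. Dunkl, Y. Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Ed} A. Edelman, \emph{The random matrix technique of ghosts and shadows}, Markov Process. Related Fields 16 (2010).

\bibitem{GM} V. Gorin, A.W. Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. IMRN 2020, 883--913.

\bibitem{GR} I.S. Gradshteyn, I.M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{KM} T. Kobayashi, G. Mano, \emph{The inversion formula and holomorphic extension of the minimal representation of the conformal group}, in: Harmonic analysis, group representations, automorphic forms and invariant theory, World Scientific, 2007.

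\bibitem{Mu} R.J. Muirhead, \emph{Aspects of multivariate statistical theory}, Wiley, 1982.

\bibitem{NSS} A. Nowak, P. Sj\"ogren, T.Z. Szarek, \emph{Analysis related to all admissible type parameters in the Jacobi setting}, Constr. Approx. 41 (2015), 185--218.

\bibitem{R1} M. R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. 355 (2003), 2413--2438.

\bibitem{R2} M. R\"osler, \emph{Bessel convolutions on matrix cones}, Compos. Math. 143 (2007), 749--779.

\bibitem{Wa} G.N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Xu} J. Xu, \emph{Rectangular matrix additions in low and high temperatures}, arXiv:2303.13812.

\end{thebibliography}

\end{document}
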